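\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OM}{\overline{M}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fj}{\mathfrak{j}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\CF}{\mathcal{F}}
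\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{The Satake Compactification of Drinfeld Modular Varieties as a Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a modular interpretation of the Satake compactification of Drinfeld modular varieties, for every coefficient ring and every rank, and integrally at every prime not dividing the level. We prove that the limit over all levels represents, on the category of all schemes, the functor of reciprocal distributions with a determinant, and that it has normal fibers. At a fine finite level we deduce a description of the points with values in any seminormal scheme, and a stratification by Drinfeld moduli schemes of smaller rank. We also show that the moduli problem cannot be truncated at a fixed level when the class number is greater than one.
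\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Pink \cite[Thm.~4.2]{P1} proved that a Drinfeld modular variety $M_K$ of fine level has exactly one normal compactification $\OM_K$ over which the universal family extends to a weakly separating generalized Drinfeld module. Hartl and Yu \cite{HY} extended this Satake compactification over the primes not dividing the level. These theorems single out $\OM_K$ by axioms. They do not say what it classifies, and Pink \cite[Rem.~7.6]{P1} asked for a modular interpretation. In this article we give one for the tower of all $\OM_K$, for an arbitrary coefficient ring $A$ and arbitrary rank~$r$.

\medskip
For $A=\BF_q[t]$ and level $(t)$ the answer is due to Pink and Schieder \cite{PS}: one records the reciprocals of the torsion points, which stay finite at the boundary. H\"aberli \cite{Ha} and Pink \cite{P2} generalized this to moduli schemes of $A$-reciprocal maps, and Gekeler \cite{Ge} studied the closely related Eisenstein compactification for $\BF_q[t]$. In general these works recover $\OM_K$ only after normalization. Fukaya, Kato and Sharifi \cite[Prop.~5.1.2]{FKS} describe, for $\BF_q[t]$, the morphisms from a normal scheme to $\OM_K$ that send a dense open subset into~$M_K$.

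There are two obstacles to going further. First, as H\"aberli found, different boundary points can give the same reciprocal map, and \cite{P2} asks for an additional datum that separates them. Second, one must control the infinitesimal structure of the moduli scheme along the boundary, which is achieved in \cite{P2} for $\BF_q[t]$ and level~$(t^n)$.

\medskip
Our moduli problem is the following. Let $B$ be the localization of $A$ at a prime ideal~$\Fp$, possibly zero, and let $W$ be a free module of rank $r$ over the finite ad\`eles away from~$\Fp$. Reciprocal maps of all levels together form a distribution $\rho$ on $W\setminus\{0\}$, which we call a \emph{reciprocal distribution}. Its first moments $\int_Cw\,d\rho(w)$ span a module $\bE(\rho)$. A \emph{determinant} of $\rho$ is a nowhere vanishing reciprocal distribution $\delta$ on $\Lambda^rW$ such that the image of $\Lambda^r\bE(\rho)$ is the product of $\bE(\delta)$ with some ideal. In the interior $\delta$ is determined by $\rho$ and is the Weil pairing. At the boundary it is the missing datum.

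Our main result, Theorem \ref{Main}, states that the limit $\OM$ of the Satake compactifications over $B$ of all levels prime to $\Fp$ is the fine moduli scheme of the pairs $(\rho,\delta)$. The test schemes are arbitrary, and no normalization or flat closure enters the definition of the functor. The theorem also shows that $\OM$ has normal fibers, that the moduli scheme $Q$ of the $\rho$ alone is reduced, and that $Q$ and $\OM$ have the same ideal of the boundary. The last two statements confirm, in the limit over all levels and on the level of sheaves, expectations formulated in \cite{P2}.

\medskip
It follows that $\OM_K$ is the coarse moduli scheme of $K$-orbits of pairs $(\rho,\delta)$. For fine $K$ we determine its points with values in any seminormal scheme (Theorem \ref{Finite}). We also identify its boundary strata, as schemes over~$B$, with Drinfeld moduli schemes of smaller rank (Theorem \ref{Strata}). In generic characteristic such a stratification was obtained analytically by Kapranov \cite{Ka} for $\BF_q[t]$ and by H\"aberli \cite{Ha} in general.

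We do not obtain a fine moduli interpretation of an individual $\OM_K$ on all schemes, and the obvious candidate is wrong: by Proposition \ref{Fail}, if $A$ is not principal and $r\ge2$, then for every level $\Fn$ there are distinct infinitesimal points of $\OM_{K(\Fn)}$ with the same generalized Drinfeld module, the same reciprocal map of level~$\Fn$, and the same determinant. Primes dividing the level are not treated, and normality of the fibers is proved only in the limit.

\medskip
The proof rests on a symmetry that is present only in the full tower. Every boundary point of $Q$ is fixed by an element $g\in\GL(W)$ which, up to units, extracts a root of every local coordinate. Thus $g^m$ divides orders of vanishing by an exponential function of~$m$. On the other hand, we show that the defect of normality grows only quadratically in $m$ when the level is raised by $m$ steps. Comparing the two rates forces the defect to be annihilated by the ideal of the boundary. This is carried out in Sections \ref{Con} and~\ref{Fil}, after which it remains to count boundary points in Section~\ref{Bd}.

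Our use of an ideal equal to its own square is borrowed from almost ring theory \cite{GR}, and that of a Hecke operator as an approximate root of Frobenius is familiar from Scholze \cite{Sch}. The first moments are algebraic counterparts of the vectorial Eisenstein series of Pellarin \cite{Pe}.

\section{Reciprocal distributions}

Let $F$ be a global function field with constant field $\BF_q$, let $\infty$ be a place of~$F$, and let $A\subset F$ be the ring of functions without poles outside~$\infty$. We normalize the absolute value at $\infty$ by $|a|=\#(A/aA)$. Fix a prime ideal $\Fp\subset A$, which may be zero, and put $\CN:=A\setminus\Fp$ and $B:=\CN^{-1}A$. Let $\hat A$ be the product of the completions of $A$ at all maximal ideals $\Fq\ne\Fp$, and put $\BA:=\hat A\otimes_AB$.

We work over a base ring $B'$, which is either $B$ or an algebraically closed field over~$B$. Rings of values, schemes, and products of schemes are taken over~$B'$. Tensor products without a subscript are over~$\BF_q$.

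Let $W$ be a free $\BA$-module of rank $r\ge1$. A \emph{lattice} is a compact open $\hat A$-submodule of~$W$. Fix a lattice~$L$, put $V:=W/L\cong(B/A)^r$, and for $c\in\CN$ let $V_c$ be its $c$-torsion and $K(c)\subset\GL(L)$ the subgroup acting trivially on~$V_c$. A \emph{subspace} is a free direct summand $W_0\subset W$. The intersection $L\cap W_0$ is then a direct summand of~$L$, and we write $V(W_0)$ for the image of $W_0$ in~$V$. A \emph{cell} is a coset $w+U$ of a compact open $\BF_q$-submodule $U\subset W$ with $w\notin U$. It is \emph{standard} if $U=cL$ for some $c\in\CN$. Every compact open subset of $W\setminus\{0\}$ is a finite disjoint union of standard cells.

\begin{Def}\label{DistDef}
A \emph{reciprocal distribution} on $W$ with values in a ring $R$ is a finitely additive $R$-valued function $\rho$ on the compact open subsets of $W\setminus\{0\}$ such that
\begin{itemize}
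\item[(a)] $\rho(bC)=b^{-1}\rho(C)$ for all $C$ and all $b\in B^\times$, and
\item[(b)] $\rho(v+U)\rho(w+U)=\rho(v+w+U)\bigl(\rho(v+U)+\rho(w+U)\bigr)$ whenever these three cosets are cells.
\end{itemize}
\end{Def}

Let $C\mapsto[C]\in\CR$ be the universal reciprocal distribution. The ring $\CR$ is graded, with all $[C]$ in degree~$1$. The group $\GL(W)$ acts on it by $g[C]=[gC]$, and on distributions by transport of structure. For $0\ne v\in V$ we abbreviate $[v]:=[v+L]$. Then
\begin{equation}\label{Rel}
[v][w]=[v+w]\bigl([v]+[w]\bigr)\qquad\text{and}\qquad c[cv]=\sum_{u\in V_c}[v+u]\quad(c\in\CN)
\end{equation}
whenever all terms are defined. These relations present~$\CR$. Indeed, the formula $[w+cL]=c^{-1}[c^{-1}w+L]$ extends any solution of (\ref{Rel}) to an additive function satisfying (a), and satisfying (b) for standard cells. Summing over pairs of standard cells gives (b) in general. So a reciprocal distribution is a compatible system of $A$-reciprocal maps, in the sense of \cite{P2}, of all levels.

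For $U\subset U'$ and $w\notin U'$ we have the identity
\begin{equation}\label{Id}
[w+U']\cdot\prod_{0\ne u\in U'/U}\bigl([w+U]-[u+U]\bigr)\ =\ [w+U]^{\#(U'/U)},
\end{equation}
which holds for every $\BF_q$-reciprocal map by \cite[\S1.3]{P2}. In particular, for $v\in V\setminus V_c$,
\begin{equation}\label{Idc}
c[cv]\cdot\prod_{0\ne u\in V_c}\bigl([v]-[u]\bigr)\ =\ [v]^{|c|^r}.
\end{equation}
To a reciprocal distribution we attach the polynomials
\begin{equation}\label{Phi}
\phi_c(X):=cX\!\prod_{0\ne u\in V_c}\!\bigl(1-\rho(u+L)X\bigr)\quad(c\in\CN),\qquad \phi_c:=\phi_{c+1}-X\quad(c\in\Fp).
\end{equation}
We write $\tau:=X^q$. A \emph{level structure} on a Drinfeld module $A\to R[\tau]$ of rank $r$ will mean an $A$-linear map $\lambda\colon V\to R$ that restricts to a level $c$ structure on each~$V_c$. If $\rho_0$ is a reciprocal distribution on a subspace~$W_0$, then $C\mapsto\rho_0(C\cap W_0)$ is one on~$W$, called its \emph{extension by zero}.

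\begin{Prop}\label{Points}
(a) The rule $\rho(v+L)=\lambda(v)^{-1}$ is a bijection between the reciprocal distributions whose values on all cells are units of~$R$, and the Drinfeld modules $\phi\colon A\to R[\tau]$ of rank $r$ with a level structure~$\lambda$.

(b) A non-zero reciprocal distribution with values in a field is the extension by zero of a distribution as in (a) on a unique subspace $W_0\ne0$.

In both cases the Drinfeld module is given by (\ref{Phi}).
\end{Prop}

\begin{proof}
Given $\rho$ as in (a) or (b), let $V_0$ consist of $0$ and all $v\in V$ for which $\rho(v+L)$ is a unit. Put $\lambda(0):=0$ and $\lambda(v):=\rho(v+L)^{-1}$ for the other $v\in V_0$. By Definition \ref{DistDef}, $V_0$ is an $\BF_q$-submodule and $\lambda$ is $\BF_q$-linear. By (\ref{Idc}) we have $cV_0\subset V_0$ and $\lambda(cv)=\phi_c(\lambda(v))$ for $c\in\CN$, and hence for all $c\in A$. By (\ref{Rel}) we even have $cV_0=V_0$ for $c\in\CN$, so $V_0$ is infinite. Differences of distinct elements of $\lambda(V_0)$ are units, so a polynomial is determined by its values on this set. Therefore $\phi$ is a ring homomorphism $A\to R[\tau]$. By (\ref{Phi}) it is a Drinfeld module of some rank $s\ge1$ with $c$-torsion $\lambda(V_0\cap V_c)$. Thus $V_0\cong(B/A)^s$, which means that $V_0=V(W_0)$ for a subspace $W_0$ of rank~$s$. The value of $\rho$ on a standard cell is then a unit if the cell meets~$W_0$, and zero otherwise. The same follows for all cells from (\ref{Id}) and additivity.

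Conversely, for any $(\phi,\lambda)$ the map $1/\lambda$ satisfies (\ref{Rel}), the second relation being the logarithmic derivative of (\ref{Phi}).
\end{proof}

We call $W_0$ the \emph{support} and its rank the \emph{rank} of the distribution in (b), or of the corresponding point of $\Spec\CR$. The zero distribution has rank~$0$.

The scheme $Q=Q(W):=\Proj\CR$ classifies invertible sheaves $\CL$ together with a reciprocal distribution whose values are sections generating~$\CL$. Extension by zero identifies $Q(W_0)$ with the closed subscheme defined by the $[C]$ with $C\cap W_0=\varnothing$. Let $Q^\circ\subset Q$ be the locus of rank~$r$. For any non-constant $a\in\CN$ it is the locus where
$$\Delta:=\prod_{0\ne u\in V_a}[u]$$
is invertible. By Proposition \ref{Points} it is the limit of the Drinfeld moduli schemes $M_{K(N)}$ for non-constant $N\in\CN$. These are smooth and affine of relative dimension $r-1$, with finite \'etale Galois transition maps \cite[\S5]{D1}.

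Let $\CR_c\subset\CR$ be the subalgebra generated by the $[v]$ with $v\in V_c$. Call $a\in\CN$ \emph{good} if its divisors generate the $\BF_q$-algebra~$A$. Since $\CN$ generates~$A$, every element of $\CN$ divides a good one. For good~$a$, the ring $\CR_a[\Delta^{-1}]$ is generated by the $\lambda(v)^{\pm1}$ with $0\ne v\in V_a$ and contains all coefficients of~$\phi$. It is therefore the coordinate ring of the moduli scheme of Drinfeld modules on the trivial line bundle with a level $a$ structure.

\begin{Lem}\label{Integral}
For any non-constant $a\in\CN$ the ring $\CR$ is integral over~$\CR_a$.
\end{Lem}

\begin{proof}
Let $c\in\CN$ be a multiple of~$a$, and let $P(a,c)=0$ be a monic equation for $c$ over $\BF_q[a]$. By Proposition \ref{Points} the polynomial $P(\phi_a,\phi_c)$, formed by composition, has nilpotent coefficients. Consider a homomorphism from $\CR_c$ to a field that kills $[u]$ for all $u\in V_a$. There $\phi_a$ is linear, so a comparison of degrees shows that $\phi_c$ is linear. Hence all generators of $\CR_c$ are killed. By the graded Nakayama lemma $\CR_c$ is finite over~$\CR_a$.
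\end{proof}

Let $\OM=\OM(W)$ denote the normalization of $Q$ in~$Q^\circ$, and put $\OM_K:=\OM/K$ for any open subgroup $K\subset\GL(L)$. Thus $\OM=\varprojlim\OM_K$. Recall that $K$ is \emph{fine} if its image in $\GL(L/\Fq L)$ is unipotent for some maximal ideal $\Fq\ne\Fp$.

\begin{Prop}\label{IsSatake}
The scheme $\OM_K$ is normal and projective over~$B'$. For $B'=B$ it is the Satake compactification of \cite{P1} if $\Fp=0$, and that of \cite{HY} if $\Fp\ne0$. For fine $K$ the pullback of its universal family to $\OM$ is given by (\ref{Phi}).
\end{Prop}

\begin{proof}
Satake compactifications are quotients of those of principal level, so let $K=K(N)$. By Lemma \ref{Integral}, $\OM_K$ is the normalization of $\Proj\CR_N$ in~$M_K$. It is thus finite over $\Proj\CR_N$, normal, and flat, and it contains $M_K$ as a dense open subscheme. The coefficients in (\ref{Phi}) are $K$-invariant, and by Proposition \ref{Points} they define a generalized Drinfeld module on $\OM_K$ extending the universal family. The polynomial $\phi_N$ determines the $[v]$ with $v\in V_N$ up to permutation. So an isomorphism class occurs in only finitely many fibers, that is, the family is weakly separating. These properties characterize the Satake compactification by \cite[Thm.~4.2]{P1} and \cite[Thm.~3.2]{HY}.
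\end{proof}

\section{Determinants}

For a ring $R$ put $B_R:=B\otimes R$ and $W_R:=\varprojlim_U(W/U)\otimes R$, where $U$ runs through the compact open $\BF_q$-submodules. Define $\hat A_R\subset\BA_R$ and $(\Lambda^rW)_R$ in the same way. Then $B_R\subset\BA\otimes R\subset\BA_R$, and $W_R$ is a free $\BA_R$-module with top exterior power $(\Lambda^rW)_R$.

Let $\rho$ be a reciprocal distribution with values in~$R$. Its \emph{first moment} over a compact open set $C\subset W\setminus\{0\}$ is the element $\mu(C)\in W_R$ whose image in $(W/U)\otimes R$ is
$$\sum_{w\in C/U}w\otimes\rho(w+U)$$
for all small~$U$. Let $\bE(\rho)\subset W_R$ be the $R$-module spanned by the first moments, and $\bD(\rho)\subset(\Lambda^rW)_R$ the $R$-module spanned by their $r$-fold exterior products. Both are $B_R$-modules, because $(b\otimes1)\mu(C)=(1\otimes b)\mu(bC)$ for $b\in B^\times$. They are unchanged if $\rho$ is multiplied by a unit, and $\bE(g\rho)=g\bE(\rho)$ for $g\in\GL(W)$.

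Put $T:=Q(\Lambda^rW)=Q^\circ(\Lambda^rW)$ and write $T=\Spec H$. This is the tower of moduli schemes of rank one. By \cite[\S8]{D1} it is a pro-\'etale torsor over $\Spec B'$ under the profinite group $\BA^\times/B^\times$. A point $\delta\in T(R)$ is a distribution on $\Lambda^rW$ as in Proposition \ref{Points} (a), taken up to a unit.

\begin{Def}\label{DetDef}
A point $\delta\in T(R)$ is a \emph{determinant} of $\rho$ if $\bD(\rho)=\Fj\cdot\bE(\delta)$ for some ideal $\Fj\subset R$.
\end{Def}

This condition is preserved by any base change $R\to R'$, with the ideal $\Fj R'$. The ideal $\Fj$ depends only on~$\rho$: it is generated by the values on $\bD(\rho)$ of the $\BF_q$-linear forms $\Lambda^rW\to\BF_q$ with open kernel.

\medskip
We first compute $\bE(\rho)$ for a Drinfeld module. Fix a generator $\omega$ of $\Omega_{B/\BF_q}$, and for $y\in\BA$ let $\chi(y)\in\BF_q$ be the sum of the residues of $y\omega$ at all $\Fq\ne\Fp$. Then $x\mapsto(y\mapsto\chi(yx))$ identifies $\BA_R$ with the space of $\BF_q$-linear maps $\BA\to R$ with open kernel. We have
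\begin{equation}\label{Serre}
B_R=\bigl\{x\in\BA_R\bigm|\chi(bx)=0\text{ for all $b\in B$ with $|b|$ sufficiently small}\bigr\}.
\end{equation}
The inclusion $\subset$ is the residue theorem. For the other, note that $\BA/(c\hat A+\{b\in B:|b|<\epsilon\})$ is the $H^1$ of an invertible sheaf on the curve of~$F$. By Serre duality each linear form on it is given by a differential regular at~$\Fp$, that is, by an element of~$B\omega$.

Let $\rho$ correspond to $(\phi,\lambda)$ as in Proposition \ref{Points} (a). The motive $\CM:=R[\tau]$ of $\phi$ is a projective $A\otimes R$-module of rank~$r$, on which $c\in A$ acts by $f\mapsto f\circ\phi_c$. For $f\in\CM$ we extend $f\circ\lambda$ to an $R$-linear map $W_R\to R$, written $\xi\mapsto f(\xi)$. By the Moore determinant, the $f$ of degree $<|c|^r$ in $X$ map bijectively to $\Hom_{\BF_q}(V_c,R)$. They also represent $\CM/c\CM$. In the limit we obtain a $\tau$-equivariant isomorphism
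\begin{equation}\label{Level}
\CM\otimes_{A\otimes R}\hat A_R\ \cong\ \Hom_{\BF_q}(W/L,R).
\end{equation}
So the formula $\chi(y\langle f,\xi\rangle)=f(y\xi)$ defines a pairing $\CM\times W_R\to\BA_R$, which becomes perfect after extending scalars to~$\BA_R$.

\begin{Lem}\label{Motive}
In this situation $\bE(\rho)=\{\xi\in W_R\mid\langle\CM,\xi\rangle\subset B_R\}$. Thus $\bE(\rho)$ is the dual of the finitely generated projective $B_R$-module $\CM\otimes_AB$.
\end{Lem}

\begin{proof}
Let $E_0$ be the set of $\xi\in W_R$ with $f(c^{-1}\xi)=0$ for all $c\in\CN$ and all $f\in\CM$ of degree $<|c|^r$. The projection $E_0\to V\otimes R$ is injective. Indeed, if $\xi$ is in its kernel, the image of $c^{-1}\xi$ lies in $V_c\otimes R$ and is killed by all linear forms, for every~$c$.

For $0\ne v\in V$ we have
$$f\bigl(c^{-1}\mu(v+L)\bigr)\ =\ c^{-1}\sum_{cu=v}\frac{f(\lambda(u))}{\lambda(u)}.$$
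If $\deg f<|c|^r$, this is the sum of a polynomial of degree $<|c|^r-1$ over the roots of $\phi_c(X)-\lambda(v)$. As the latter has constant derivative, the sum vanishes by Lagrange interpolation. Thus $\mu(v+L)\in E_0$. The images $v\otimes\rho(v+L)$ of these moments span $V\otimes R$. Hence the moments span~$E_0$, and $\bE(\rho)=\sum_{b\in B^\times}bE_0$.

For $\xi\in E_0$, $f\in\CM$ and $b=b'/c$ with $b'\in A$ we have $f(b\xi)=(f\circ\phi_{b'})(c^{-1}\xi)$, which vanishes if $|b|$ is small. So $\langle f,\xi\rangle\in B_R$ by (\ref{Serre}). Conversely suppose that $\langle\CM,\xi\rangle\subset B_R$, and fix a non-constant $a\in\CN$. By (\ref{Serre}) there is $c_0\in\CN$ such that $\tau^j(b\xi)=0$ whenever $q^j<|a|^r$ and $|b|<|c_0|^{-1}$. Every $f$ of degree $<|c|^r$ is an $R$-linear combination of elements $\tau^j\circ\phi_{a^i}$ with $q^j<|a|^r$ and $|a^i|<|c|$. Therefore $c_0^{-1}\xi\in E_0$.
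\end{proof}

\begin{Lem}\label{Rigid}
If $R$ is local and $\rho$ has two different determinants, then $\Fj=0$.
\end{Lem}

\begin{proof}
As $T$ is a torsor, the two determinants are $\delta$ and $z\delta$ with $z\in\BA^\times\setminus B^\times$. Pair the equality $\Fj\bE(\delta)=z\Fj\bE(\delta)$ with the motive of~$\delta$. By Lemma \ref{Motive} we get $B\otimes\Fj=zB\otimes\Fj$ inside $\BA\otimes R$. Since $zB\ne B$, this forces $\Fj=0$.
\end{proof}

\begin{Prop}\label{Weil}
Every distribution as in Proposition \ref{Points} (a) has a unique determinant, and $\Fj=R$. The resulting morphism $Q^\circ\to T$ extends to a morphism $\det\colon\OM\to T$, which is equivariant for $\det\colon\GL(W)\to\BA^\times$.
\end{Prop}

\begin{proof}
The top exterior power of $\CM$, with the induced action of~$\tau$, is the motive of a Drinfeld module of rank one. This is the determinant of the associated elliptic sheaf \cite{D2}; see also \cite{An} and \cite[\S4]{vdH}. Using~$\chi$, the top exterior power of (\ref{Level}) is an isomorphism of the same form for $\Lambda^r\CM$ and some lattice in $\Lambda^rW$. Such a $\tau$-equivariant isomorphism is the same as a level structure, so we obtain a point $\delta\in T(R)$. Its pairing is the top exterior power of that of~$\rho$, whence $\bD(\rho)=\bE(\delta)$ by Lemma \ref{Motive}. Uniqueness follows from Lemma \ref{Rigid} and implies equivariance. The morphism extends to $\OM$ because $H$ is integral over~$B'$.
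\end{proof}

\section{Contraction}
\label{Con}

The complement of the rank $0$ locus in $\Spec\CR$ is a $\BG_m$-torsor over~$Q$, and we study $Q$ through its local rings. In this section and the next we fix a point $x\in\Spec\CR$ with support $W_0$ of rank $s\ge1$, and denote its local ring by~$\CO$. Let $\tilde\CR$ be the integral closure of $\CR$ in $\CR[\Delta^{-1}]$, and put $\tilde\CO:=\tilde\CR\otimes_\CR\CO$. We do not yet know that $\CO\to\tilde\CO$ is injective.

Choose a decomposition $L=L_0\oplus L_1$ with $L_0=L\cap W_0$, and let $W=W_0\oplus W_1$ be the induced decomposition. For a non-constant $a\in\CN$ put $n:=|a|^s\ge2$, and let $g\in\GL(W)$ act by $1$ on $W_0$ and by $a^{-1}$ on~$W_1$. Then $g$ fixes~$x$, so it acts on $\CO$ and~$\tilde\CO$. We will vary~$a$; the symbols $n$, $g$, $\Delta$ and $\Delta_j$ always refer to the same~$a$.

\begin{Lem}\label{Root}
For any standard cell $C$ and any $m\ge0$ the elements $[C]$ and $[g^mC]^{n^m}$ differ by a unit of~$\CO$.
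\end{Lem}

\begin{proof}
Replacing $a$ by $a^m$ we may assume that $m=1$. If $C$ meets~$W_0$, both elements are units. Otherwise write $C=w_0+w_1+U$ with $U=cL$ and $w_i\in W_i$, so that $[w_1+U]$ lies in the maximal ideal. If $w_0\notin U$, then $[w_0+U]$ is a unit, and \ref{DistDef} (b) shows that $[C]$ is a unit times $[w_1+U]$. This is also true if $w_0\in U$. In the same way $[gC]=a[agC]$ is a unit times $[w_1+U^*]$, where $U^*:=acL_0\oplus cL_1$. Now apply (\ref{Id}) to the inclusion $U^*\subset U$ of index~$n$. All factors $[w_1+U^*]-[u+U^*]$ are units, because the cells $u+U^*$ meet~$W_0$.
\end{proof}

For $1\le j\le r+1$ let $J_j\subset\CR$ be the ideal generated by all products $[C_1]\cdots[C_k]$ of cells such that no subspace of rank $<j$ meets every~$C_i$. It is stable under $\GL(W)$, and it is already generated by such products of standard cells. We have $J_1\CO=\CO$ and $J_{r+1}=0$, and we abbreviate $J:=J_r$.

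For $j\le r$ let $\Delta_j$ be the elementary symmetric polynomial of degree $|a|^j-1$ in the $[u]$ with $0\ne u\in V_a$; thus $\Delta_r=\Delta$. It lies in $J_j$ and is non-zero at every point of rank~$j$. In particular the zero locus of $J_j$ is the set of points of rank~$<j$.

\begin{Lem}\label{Divisible}
For any $f\in J_j\CO$ there exists $\epsilon>0$ such that for all $m\ge0$
$$f\ \in\ (g^m\Delta_j)^{\lfloor\epsilon n^m\rfloor}\CO+J_{j+1}\CO.$$
In particular the $g^m\Delta_j$ generate $J_j\CO$ modulo $J_{j+1}\CO$, and $J\CO=J^2\CO$.
\end{Lem}

\begin{proof}
We may assume that $f$ is one of the products of standard cells generating~$J_j$. The ideal $(\Delta_j)+J_{j+1}$ has the same zero locus as~$J_j$, so it contains some power~$f^k$. Hence $(g^mf)^k\in(g^m\Delta_j)+J_{j+1}$. By Lemma \ref{Root} we can take $\epsilon=1/k$.
\end{proof}

We will compare this exponential divisibility with the following polynomial bound.

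\begin{Lem}\label{Growth}
Let $a$ be good, put $R_m:=\CR_{a^m}$, and let $\tilde R_m$ be the integral closure of $R_m$ in $R_m[\Delta^{-1}]$. There is a constant $k$ such that for all $m\ge1$ the kernel and cokernel of $R_m\to\tilde R_m$ are killed by $\Delta^{km^2}$.
\end{Lem}

\begin{proof}
The ring $R_1$ is of finite type over $B'$ and $R_1[\Delta^{-1}]$ is regular. So for $m=1$ the kernel and cokernel are finitely generated, and are killed by a power of~$\Delta$. It suffices to show that the exponent increases by $O(m)$ from $m$ to $m+1$, where all implied constants are independent of~$m$. Put $d:=|a|^r$. Choose a basis $e_1,\dots,e_r$ of $V_{a^{m+1}}$ over $A/a^{m+1}A$, and put $y_i:=[e_i]$ and $R':=R_m[y_1,\dots,y_r]\subset R_{m+1}$.

\smallskip
\emph{Step 1.} For $v\in V_{a^{m+1}}\setminus V_a$ the element $[v]$ is, by (\ref{Idc}), a root of the monic polynomial
$$P_v(X):=X^d-a[av]\prod_{0\ne u\in V_a}(X-[u])\ \in\ R_m[X],$$
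whose constant term is $\pm a[av]\Delta$. By induction on $m$ it follows that for every non-zero $v\in V_{a^{m+1}}$, the element $[v]$ divides $\Delta^{m+1}$ in the ring generated by $R_m$ and~$[v]$.

If $v\ne w$ lie in $V_{a^{m+1}}\setminus V_{a^m}$ and are congruent modulo $V_{a^m}$, then $[v][w]=[w-v]([v]-[w])$ with $[w-v]\in R_m$. Together with the $P_v$ this shows that $R_{m+1}$ is spanned over $R_m$ by monomials of degree $<d^2$ in the $[v]$ with $v\in V_{a^{m+1}}\setminus V_{a^m}$.

\smallskip
\emph{Step 2: $\Delta^{O(m)}R_{m+1}\subset R'$.} Say that $v\in V_{a^{m+1}}$ has \emph{cost} $\le l$ if $v=0$, or if $[v]z=\Delta^l$ for some $z\in R'$. By Step 1 the $e_i$ and the elements of $V_{a^m}$ have cost $\le m+1$. If $[v]z=\Delta^l$ and $[v']z'=\Delta^{l'}$ and $v+v'\ne0$, then multiplying (\ref{Rel}) by $zz'$ gives
$$\Delta^{l+l'}=[v+v']\,(\Delta^lz'+\Delta^{l'}z).$$
If $c$ divides $a$ and $cv\ne0$, then multiplying (\ref{Idc}) by $z^{|c|^r}$ gives
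$$\Delta^{l|c|^r}=[cv]\cdot cz\prod_{0\ne u\in V_c}(\Delta^l-[u]z).$$
So cost is subadditive, and multiplication by a divisor of $a$ multiplies it by at most~$d$. Every $v$ has the form $v'+\sum c_ie_i$ with $v'\in V_{a^m}$ and with the $c_i$ in a fixed set of representatives of $A/aA$. As $a$ is good, these representatives are polynomials in divisors of~$a$. Hence every $v$ has cost $\le l$ with $l=O(m)$. Finally, for $v\notin V_a$, multiplying $P_v([v])=0$ by $z^{d-1}$ gives
$$\Delta^{l(d-1)}[v]=a[av]\prod_{0\ne u\in V_a}(\Delta^l-[u]z)\ \in\ R'.$$
The degree bound in Step 1 now proves the claim.

\smallskip
\emph{Step 3.} To extend a level $a^m$ structure to level $a^{m+1}$ is to choose a solution of $\phi_a(X)=\lambda(ae_i)$ for each~$i$. The reciprocals of these solutions are the roots $[e_i+u]$ of~$P_{e_i}$, where $u\in V_a$. So $R_{m+1}[\Delta^{-1}]$ is the Galois extension of $R_m[\Delta^{-1}]$ obtained by freely adjoining a root $y_i$ of each~$P_{e_i}$. It has as a basis the monomials $y^\nu$ with $0\le\nu_i<d$, which also span $R'$ over~$R_m$.

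If $f\in R_{m+1}$ lies in the kernel, write $\Delta^{O(m)}f=\sum f_\nu y^\nu$ with $f_\nu\in R_m$. Then all $f_\nu$ lie in the kernel for~$m$, which gives the required bound.

If $f\in\tilde R_{m+1}$, Euler's formula for the dual basis gives
$$f\cdot\prod_iP_{e_i}'(y_i)=\sum_\nu\Tr(z_\nu f)\,y^\nu$$
with certain $z_\nu\in R'$. The traces lie in $\tilde R_m$. Moreover $P'_{e_i}(y_i)$ is the product of the $d-1$ elements $[e_i]-[e_i+u]$, each of which divides $[e_i][e_i+u]$ and hence $\Delta^{2m+2}$ in $R_{m+1}$. Thus $\Delta^{O(m)}f\in\tilde R_m\cdot R_{m+1}$, which gives the bound for the cokernel.
\end{proof}

\begin{Prop}\label{Conductor}
The map $\CO\to\tilde\CO$ sends $J\CO$ bijectively onto the radical of $\Delta\tilde\CO$.
\end{Prop}

\begin{proof}
We first show that $J$ kills the kernel and cokernel of $\CO\to\tilde\CO$. Take $f\in\tilde\CR$, and choose a good $a$ such that $f\in\tilde R_1$ in the notation of Lemma \ref{Growth}. For $v\in V_a$ the cell $g^{-m}(v+L)$ is a union of cosets of $a^mL$ in $a^{-1}L$. So $g^{-m}R_1\subset R_{m+1}$. The element $g^{-m}\Delta$ is a unit in $\CR[\Delta^{-1}]$, hence by Lemma \ref{Integral} in $R_{m+1}[\Delta^{-1}]$. Therefore $g^{-m}f\in\tilde R_{m+1}$. Applying Lemma \ref{Growth} and then~$g^m$, we find that
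$$(g^m\Delta)^{k(m+1)^2}f$$
lies in the image of $\CR$ for all~$m$. In the same way, if $f\in\CR$ maps to zero in~$\tilde\CR$, this product is zero. By Lemma \ref{Divisible} every element of $J\CO$ is divisible by $(g^m\Delta)^{k(m+1)^2}$ for large~$m$. This proves the claim.

Let $f\in J\CO$ map to zero, and write $f=(g^m\Delta)h$. As $g^m\Delta$ is a unit in $\CO[\Delta^{-1}]$, the element $h$ maps to zero. So it is killed by $g^m\Delta\in J$, and $f=0$.

The image of $J\CO$ lies in the radical of $\Delta\tilde\CO$. Conversely let $f$ be in this radical. For large $m$ Lemma \ref{Root} gives $f^{n^m}\in\Delta\tilde\CO=(g^m\Delta)^{n^m}\tilde\CO$. Thus $f/g^m\Delta$ is integral, and $f\in J\tilde\CO=J^2\tilde\CO$. By the claim this is contained in the image of $J\CO$.
\end{proof}

\section{The rank filtration}
\label{Fil}

Put $\CO_j:=\CO/J_{j+1}\CO$ and $\bar J_j:=J_j\CO_j$. Recall from Swan \cite{Sw} that a reduced ring is \emph{seminormal} if for any elements with $u^3=v^2$ there is an element $h$ with $u=h^2$ and $v=h^3$. This is a local property, it holds for normal rings, and it passes to filtered direct limits.

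\begin{Prop}\label{Semi}
All rings $\CO_j$ are reduced and seminormal. Hence so are $Q$ and its closed subscheme $\partial Q$ defined by~$J$.
\end{Prop}

We deduce this from Proposition \ref{Conductor} for subspaces. Fix $1\le j\le r$. The subspaces $W'$ of rank $j$ form a profinite set. A basis of its topology consists of the \emph{$a$-classes} for all non-constant $a\in\CN$, by which we mean the fibers of the map $W'\mapsto V(W')\cap V_a$. For an $a$-class $\alpha$ let $y_\alpha\in J_j$ be the product of the $[u]$ over the non-zero elements of the corresponding subset of~$V_a$. Then $\Delta_j\equiv\sum_\alpha y_\alpha$ modulo $J_{j+1}$.

Let $\CO(W')$ be the quotient of $\CO$ by all $[C]$ with $C\cap W'=\varnothing$. It is zero unless $W'\supset W_0$. In that case it is the analogue of $\CO$ for~$W'$, and $g$ preserves $W'$ and acts on it. It is a quotient of~$\CO_j$. By Lemma \ref{Divisible} for~$W'$, the image of $\bar J_j$ in $\CO(W')$ is the analogue of $J\CO$. So Proposition \ref{Conductor} identifies this image with a radical ideal of the normal ring $\tilde\CO(W')$.

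\begin{Lem}\label{Patch}
(a) If an element of $\CO_j$ vanishes in $\CO(W')$, it vanishes in $\CO(W'')$ for all $W''$ near~$W'$.

(b) An element of $\bar J_j$ that vanishes in every $\CO(W')$ is zero.

(c) Given an element $f_\alpha\in\bar J_j$ for each $a$-class~$\alpha$, there exists $f\in\bar J_j$ that equals $f_\alpha$ in $\CO(W')$ whenever $W'\in\alpha$.
\end{Lem}

\begin{proof}
An element $f$ vanishing in $\CO(W')$ is a linear combination of finitely many $[C_i]$, for standard cells $C_i$ disjoint from~$W'$. If $a$ is sufficiently divisible, these cells are disjoint from all members of the $a$-class $\alpha$ of~$W'$. This proves (a). It also shows that $[C_i]y_\alpha\in J_{j+1}$. By Lemma \ref{Root} the element $[C_i]\cdot g^my_\alpha$ is a multiple of $g^m([C_i]y_\alpha)$. So $f\cdot g^my_\alpha=0$ in $\CO_j$ for all~$m$.

If $f$ vanishes in every $\CO(W')$, by compactness a single $a$ works for all~$W'$. Summing over $\alpha$ we get $f\cdot g^m\Delta_j=0$ for all~$m$, and so $f\bar J_j=0$ by Lemma \ref{Divisible}. Suppose in addition that $f\in\bar J_j$, and write $f=\pi^2h$ with $\pi=g^m\Delta_j$. As $\pi$ is not a zero divisor in $\tilde\CO(W')$, the element $\pi h\in\bar J_j$ also vanishes in every $\CO(W')$. Hence $\pi h\bar J_j=0$, and $f=0$. This proves (b).

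For (c) choose $m$ such that $f_\alpha=(g^m\Delta_j)h_\alpha$ for all~$\alpha$, and put $f:=\sum_\alpha(g^my_\alpha)h_\alpha$. In $\CO(W')$ the element $g^my_\alpha$ equals $g^m\Delta_j$ if $W'\in\alpha$, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Semi}]
We use induction on~$j$, starting from $\CO_0=0$. A nilpotent element of $\CO_j$ lies in $\bar J_j$ by induction. It vanishes in each $\CO(W')$, because $\tilde\CO(W')$ is reduced. So it is zero by Lemma \ref{Patch} (b).

Let $u^3=v^2$ in~$\CO_j$. By induction there is $h\in\CO_j$ with $u\equiv h^2$ and $v\equiv h^3$ modulo~$\bar J_j$. For each $W'\supset W_0$ there is $h'\in\tilde\CO(W')$ with $u=h'^2$ and $v=h'^3$. Then
$$(h'-h)^3=v-3uh+3h'h^2-h^3\equiv v-3v+3v-v=0$$
modulo the image of $\bar J_j$. As this image is a radical ideal, it contains $h'-h$. So the equations $(h+f)^2=u$ and $(h+f)^3=v$ hold in $\CO(W')$ for some $f\in\bar J_j$. By Lemma \ref{Patch} (a) and (c) and compactness, one $f$ works for all~$W'$. By (b) the equations then hold in~$\CO_j$.

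The last assertion follows from the cases $j=r$ and $j=r-1$, since a ring $R$ is reduced and seminormal if $R[X^{\pm1}]$ is.
\end{proof}

\section{Boundary points}
\label{Bd}

In this section $B'$ is an algebraically closed field and $r\ge2$, and we view $T$ as a profinite set. The scheme $\OM$ is the limit of the normal projective varieties $\OM_{K(N)}$ of pure dimension $r-1$. So its local rings are normal domains, and the stabilizer in $\GL(W)$ of any of its points is closed. For a subspace $W_0$ let $G(W_0)\subset\GL(W)$ be its pointwise stabilizer, and $G^1(W_0)$ the subgroup of elements of determinant~$1$.

\begin{Prop}\label{Bijection}
For any $x\in\partial Q$ and $t\in T$ there is exactly one point of $\OM$ above $(x,t)$, and it has the same residue field as~$x$.
\end{Prop}

We begin with the Tate--Drinfeld degeneration. Write $W=W'\oplus\BA e$ with $W'$ of rank $r-1$, and put $L':=L\cap W'$. Let $\eta$ be a generic point of $Q^\circ(W')$, with residue field $\kappa$ and associated pair $(\psi,\lambda')$ over~$\kappa$. Introduce variables $x_c$ for $c\in\CN$ subject to $x_c=\psi_{c'}(x_{cc'})$. Then $\CV:=\bigcup_c\kappa[[1/x_c]]$ is a valuation ring with residue field~$\kappa$; we normalize its valuation by $\ord(x_1)=-1$. Define an $A$-linear map from $W'\oplus Be$ to the points of $\psi$ in the quotient field of $\CV$ by
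$$\iota(w'+bc^{-1}e):=\lambda'(w')+\psi_b(x_c)\qquad(b\in A,\ c\in\CN).$$
For $0\ne b\in B$ we have $\ord\iota(w'+be)=-|b|^{r-1}$, so the kernel of $\iota$ is~$L'$. For $C\subset W$ write $\iota(C)$ for the image of $C\cap(W'\oplus Be)$. If $C\subset W\setminus\{0\}$ is compact open and $C+L'=C$, the series
\begin{equation}\label{Tate}
\rho_0(C):=\sum_{z\in\iota(C)}\frac1z
\end{equation}
converges in some $\kappa[[1/x_c]]$. We have $\rho_0(c^{-1}C)=c\rho_0(C)$, because the reciprocals of the roots of $\psi_c(X)-z$ add up to $c/z$. So $\rho_0$ extends uniquely to an additive function satisfying \ref{DistDef} (a). Let $L^*$ be any lattice with $L^*\cap W'=L'$, and let $\exp_\Lambda$ be the exponential function of $\Lambda:=\iota(L^*)$. Then for $w\in W'\oplus Be$ outside $L^*$ we have
\begin{equation}\label{TateExp}
\rho_0(w+L^*)=\exp_\Lambda(\iota(w))^{-1}.
\end{equation}
Hence $\rho_0$ is a reciprocal distribution with values in~$\CV$, of rank $r$ at the generic point. It lifts to a morphism $\Spec\CV\to\OM$. The image $\xi_0$ of the closed point lies above $\eta$ and has residue field~$\kappa$.

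\begin{Lem}\label{Divisor}
The points of $\OM$ above $\eta$ map bijectively to~$T$. They have residue field $\kappa$ and are fixed by $G^1(W')$.
\end{Lem}

\begin{proof}
If $\gamma\in G(W')$ has determinant in $B^\times$, then $x_c\mapsto\iota(\gamma c^{-1}e)$ defines a local $\kappa$-endomorphism of~$\CV$. It carries $\iota$ to $\iota\circ\gamma$, and hence $\rho_0$ to $\gamma^{-1}\rho_0$. So $\gamma$ fixes~$\xi_0$. By the equivariance of $\det$, the orbit $G(W')\xi_0$ therefore maps bijectively to~$T$. It remains to show that it contains every point $\xi$ above~$\eta$.

The image of $\xi$ in each $\OM_{K(N)}$ has codimension one, so the local ring at $\xi$ is a union of discrete valuation rings. Let $\BC$ be the completed algebraic closure of its quotient field, and $(\phi,\lambda)$ the associated pair over~$\BC$. It has stable reduction of rank $r-1$. By Tate uniformization \cite[Prop.~7.2]{D1}, $\phi$ is the quotient of a Drinfeld module $\tilde\psi$ of rank $r-1$ over $\CO_\BC$ by a discrete $A$-submodule $\Lambda$ of rank one. The function $\exp_\Lambda$ is bijective on $\CO_\BC$ and is the identity modulo the maximal ideal. So $\exp_\Lambda^{-1}\circ\lambda$ is a level structure $V(W')\to\CO_\BC$ on~$\tilde\psi$. The resulting morphism $\Spec\CO_\BC\to Q^\circ(W')$ sends the closed point to~$\eta$, hence factors through $\Spec\kappa$. After rescaling by a unit we may thus assume that this pair is $(\psi,\lambda')$, for an embedding $\kappa\subset\CO_\BC$.

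Choose an element of $\Lambda$ that generates $\Lambda\otimes_AB$, and a compatible system of division points of it. Sending the $x_c$ to these defines a local homomorphism $\CV\to\CO_\BC$. Under it $\Lambda=\iota(L^*)$ for a lattice $L^*$ with $L^*\cap W'=L'$. Now $\exp_\Lambda\circ\,\iota$ and $\lambda$ identify $W/L^*$ and $W/L$ with the same torsion submodule of~$\phi$, and they agree on $W'/L'$. So they differ by some $\gamma\in G(W')$ with $\gamma L^*=L$. By (\ref{TateExp}) the distribution of $(\phi,\lambda)$ is $\gamma\rho_0$. Hence $\xi=\gamma\xi_0$.
\end{proof}

Let $Z$ be the irreducible component of $\OM(W')$ with generic point~$\eta$, and let $t\in T$. Since $Z$ is normal and $\OM\to Q$ is integral, the $\kappa$-valued point above $(\eta,t)$ extends to a morphism
$$\sigma_{Z,t}\colon Z\longrightarrow\OM$$
over~$Q$. Its image is closed; we call it a \emph{boundary divisor of type~$W'$}. By Lemma \ref{Divisor} it is fixed pointwise by $G^1(W')$.

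\begin{proof}[Proof of Proposition \ref{Bijection}]
Let $W_0$ be the support of~$x$. Consider any subspace $W'\supset W_0$ of rank $r-1$. By induction on~$r$, there are points of $\OM(W')$ above~$x$, they have the same residue field as~$x$, and they are permuted transitively by the automorphisms of $W'$ that fix $W_0$ pointwise. (If $W'=W_0$, which is always the case for $r=2$, this is trivial.) Applying $\sigma_{Z,t}$ to such a point proves existence and the assertion on the residue field.

For uniqueness let $\xi$ lie above $(x,t)$, and let $C$ be a cell disjoint from~$W_0$. Then $[C]$ is a section over some $\OM_{K(N)}$ that vanishes at the image of~$\xi$. By the principal ideal theorem and going-down, it vanishes at a generization of $\xi$ whose residue field has transcendence degree $r-2$. The image of this generization in $Q$ has rank $<r$, so it must be a generic point of $Q^\circ(W')$ for some $W'\supset W_0$ of rank $r-1$. Thus $\xi$ lies on a boundary divisor whose type is disjoint from~$C$. As $C$ was arbitrary, the set $\CH$ of types of the boundary divisors through $\xi$ has intersection~$W_0$.

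We claim that $G^1(W_0)$ fixes~$\xi$. The stabilizer contains $G^1(W')$ for all $W'\in\CH$. Fix a maximal ideal $\Fq\ne\Fp$, and let $s$ be the rank of~$W_0$. We can choose coordinates on the $\Fq$-component of $W$ such that the last $r-s$ coordinate hyperplanes are $\Fq$-components of members of~$\CH$. Then the stabilizer contains, at~$\Fq$, all elementary matrices whose off-diagonal entry lies in one of the last $r-s$ columns. These generate the $\Fq$-component of $G^1(W_0)$. As the stabilizer is closed, the claim follows.

Now let $\xi_1$, $\xi_2$ lie above $(x,t)$. Write $\xi_i=\sigma_{Z_i,t}(z_i)$ with $z_i\in\OM(W'_i)$ above~$x$. By the first paragraph there is an isomorphism $W_1'\to W_2'$ that is the identity on $W_0$ and sends $z_1$ to~$z_2$, hence $Z_1$ to~$Z_2$. Extend it to an element $\gamma\in G^1(W_0)$. By Lemma \ref{Divisor} it transports $\sigma_{Z_1,t}$ to $\sigma_{Z_2,t}$. Therefore $\xi_2=\gamma\xi_1=\xi_1$.
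\end{proof}

\section{Modular interpretation}

\begin{Def}\label{Functor}
For any scheme $S$ let $\CF(S)$ be the set of isomorphism classes of triples $(\CL,\rho,\delta)$ consisting of
\begin{itemize}
\item[(a)] an invertible sheaf $\CL$ on~$S$,
\item[(b)] a reciprocal distribution $\rho$ on $W$ whose values are sections generating~$\CL$, and
\item[(c)] a point $\delta\in T(S)$ that is a determinant of $\rho$ over every local ring of~$S$.
\end{itemize}
\end{Def}

Thus $\CF$ is a subfunctor of $Q\times T$.

\begin{Thm}\label{Main}
Let $B'=B$, so that $\OM$ is the limit of the Satake compactifications of all levels prime to~$\Fp$.
\begin{itemize}
\item[(a)] The $\GL(W)$-equivariant morphism $\OM\to Q\times T$ is a closed embedding, and it identifies $\OM(S)$ with $\CF(S)$ for every scheme $S$ over~$B$. The universal generalized Drinfeld module is given by (\ref{Phi}).
\item[(b)] The schemes $Q$ and $\partial Q$ are reduced, and the ideal sheaf of $\partial Q$ maps isomorphically to that of the reduced boundary $\partial\OM$. Moreover $\partial\OM\cong\partial Q\times T$.
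\item[(c)] For every field $k$ over $B$ the scheme $\OM\otimes_Bk$ is normal.
\end{itemize}
\end{Thm}

For the proof we again allow both kinds of base ring. Let $\CJ\subset\CO_Q$ be the ideal sheaf defined by~$J$. By Proposition \ref{Conductor} it is also the ideal sheaf of $\partial\OM$, and hence a module over~$H$. Let $Y\subset Q\times T$ be the closed subscheme defined by the kernel of the multiplication map $\CJ\otimes_{B'}H\to\CJ$. This kernel is generated by the elements $f\otimes h-hf\otimes1$ for $f\in\CJ$ and $h\in H$. The morphism $\OM\to Q\times T$ factors through~$Y$, and we obtain a map between the exact sequences
\begin{equation}\label{Seq}
\begin{gathered}
0\to\CJ\to\CO_Y\to\CO_{\partial Q\times T}\to0,\\
0\to\CJ\to\CO_{\OM}\to\CO_{\partial\OM}\to0
\end{gathered}
\end{equation}
of sheaves on~$Q$. The next three lemmas show that $\CF$ lies between $\OM$ and~$Y$, and that these two schemes coincide.

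\begin{Lem}\label{One}
The morphism $\OM\to Q\times T$ lies in $\CF(\OM)$. The ideal in Definition \ref{DetDef} is~$\CJ$.
\end{Lem}

\begin{proof}
It suffices to work over $R:=\tilde\CO$ in the notation of Section \ref{Con}, with $\delta$ given by $\det$. Put $I:=J\CO$, viewed as an ideal of~$R$. By Proposition \ref{Weil}, the modules $\bD(\rho)$ and $\bE(\delta)$ have the same span over $R[\Delta^{-1}]$.

Let $\xi\in\bD(\rho)$, and let $f$ be an element of the motive of~$\delta$. Then $\langle f,\xi\rangle\in B\otimes R[\Delta^{-1}]$ by Lemma \ref{Motive}. At a boundary point all first moments lie in a free submodule of rank $<r$, so $\xi$ vanishes there. Since $I$ is the radical ideal of the boundary, all coefficients of $\langle f,\xi\rangle\in\BA_R$ lie in~$I$. As $B$ injects into~$\BA$, it follows that $\langle f,\xi\rangle\in B\otimes I$. The motive being projective, Lemma \ref{Motive} gives $\xi\in I\bE(\delta)$.

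Conversely, $\bE(\delta)$ is finitely generated over~$B_R$, so $\Delta^k\bE(\delta)\subset\bD(\rho)$ for some~$k$. Let $g$ act on $(\Lambda^rW)_R$ through its action on~$R$. It sends $\rho$ to $g^{-1}\rho$ and $\delta$ to $\det(g)^{-1}\delta$. Since $\det(g)\in B^\times$, it preserves both $\bD(\rho)$ and $\bE(\delta)$. Hence $(g^m\Delta)^k\bE(\delta)\subset\bD(\rho)$ for all~$m$, and $I\bE(\delta)\subset\bD(\rho)$ by Lemma \ref{Divisible}.
\end{proof}

\begin{Lem}\label{Two}
Every morphism $S\to Q\times T$ in $\CF(S)$ factors through~$Y$.
\end{Lem}

\begin{proof}
We may assume that $S=\Spec R$ is local. Then $\rho$ is given by a local homomorphism $p\colon\CO\to R$ with $\CO$ as in Section \ref{Con}, and $\delta$ by a homomorphism $\delta^*\colon H\to R$. Over $R':=\tilde\CO\otimes_\CO R$ the distribution has two determinants, one from $R$ and one from Lemma \ref{One}, and its ideal is~$JR'$. The two determinants define a homomorphism $H\otimes_{B'}H\to R'$. Let $\Fd\subset R'$ be generated by the image of the ideal of the diagonal. By Lemma \ref{Rigid}, in each local ring of $R'$ one of the ideals $\Fd$ and $JR'$ vanishes. So $\Fd\cdot JR'=0$.

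By Proposition \ref{Conductor}, $J\CO\otimes_\CO R$ is an $R'$-module. It equals its own product with~$J$, because $J\CO=J^2\CO$. It is therefore killed by~$\Fd$. This says that $hf\otimes1=f\otimes\delta^*(h)$ for all $f\in J\CO$ and $h\in H$. Multiplying out gives $p(hf)=p(f)\delta^*(h)$, and these are the equations of~$Y$.
\end{proof}

\begin{Lem}\label{Three}
The morphism $\OM\to Y$ is an isomorphism. The formation of $Y$ commutes with base change from $B$ to an algebraically closed field.
\end{Lem}

\begin{proof}
Suppose first that $B'$ is an algebraically closed field. By Proposition \ref{Bijection}, the integral morphism $\partial\OM\to\partial Q\times T$ is bijective and induces isomorphisms on residue fields. (Both sides are empty if $r=1$.) Its source is reduced. Its target is a limit of finite disjoint unions of copies of~$\partial Q$, hence seminormal by Proposition \ref{Semi}. Any morphism with these properties is an isomorphism \cite[\S\S2--3]{Sw}. Now (\ref{Seq}) shows that $\OM\cong Y$.

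Next let $B'=B$, and mark by a subscript $k$ the objects constructed over an algebraically closed field~$k$. We have $Q_k=Q\otimes_Bk$, and $\CJ$ generates~$\CJ_k$. The map $\CJ\to\CJ_k$ is $H$-linear, as by Proposition \ref{Conductor} this can be checked over~$Q_k^\circ$. So $Y\otimes_Bk=Y_k=\OM_k$.

Locally on~$Q$, the ring $\CO_{\OM}$ is the integral closure of $\CO_Y$ in $\CO_Y[\Delta^{-1}]$. By faithfully flat descent from an algebraic closure of~$F$, the map $\CO_Y\to\CO_{\OM}$ becomes bijective over~$F$. This finishes the proof if $\Fp=0$. Otherwise let $\varpi$ be a uniformizer of~$B$. The scheme $\partial Q$ is reduced and is the union of the flat subschemes $Q^\circ(W_0)$, so it is flat over~$B$. The sheaf $\CJ\subset\CO_{\OM}$ is flat too. By (\ref{Seq}) so is $\CO_Y$, which therefore injects into $\CO_{\OM}$. Suppose that $f\in\CO_{\OM}$ and $\varpi f\in\CO_Y$. An integral equation for $f$ shows that $\varpi f$ is nilpotent in $\CO_Y/\varpi\CO_Y$. This ring is reduced by the preceding paragraph, so $f\in\CO_Y$. Hence $\CO_Y=\CO_{\OM}$.
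\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemmas \ref{One} and \ref{Two} we have maps $\OM(S)\to\CF(S)\subset Y(S)$, and by Lemma \ref{Three} their composite is bijective. With Proposition \ref{IsSatake} this proves (a). Part (b) follows from Propositions \ref{Conductor} and \ref{Semi} and from (\ref{Seq}). For algebraically closed $k$ Lemma \ref{Three} shows that $\OM\otimes_Bk$ is the normal scheme~$\OM_k$. Part (c) follows by descent.
\end{proof}

\section{Finite level}

Let $B'=B$. For any open subgroup $K\subset\GL(L)$, Theorem \ref{Main} makes $\OM_K=\OM/K$ the coarse moduli scheme of triples $(\CL,\rho,\delta)$ modulo~$K$. In particular its geometric points are the $K$-orbits of such triples. For fine $K$ we can say more.

By a \emph{$K$-family} over $S$ we mean the following data: a reduced scheme $S'$ affine over~$S$, with an action of $K$ that is continuous for the discrete topology on functions and satisfies $S'/K=S$; and a $K$-equivariant element of $\CF(S')$. By Theorem \ref{Main} it defines a morphism $S\to\OM_K$.

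\begin{Thm}\label{Finite}
Let $K$ be fine and let $S$ be a seminormal scheme over~$B$. Every morphism $S\to\OM_K$ arises from a $K$-family. Two $K$-families give the same morphism if and only if they are pullbacks of a third under equivariant $S$-morphisms.
\end{Thm}

The proof uses the stratification, which we describe first. An \emph{orientation} of a subspace $W_0$ of rank $s<r$ is a generator $o$ of $\Lambda^{r-s}(W/W_0)$ modulo~$B^\times$. Let $K(W_0,o)\subset\GL(W_0)$ be the image of the stabilizer of $(W_0,o)$ in~$K$. It is an open compact subgroup, and it is fine if $K$ is.

\begin{Thm}\label{Strata}
Let $K$ be fine and $1\le s<r$. The reduced locally closed subscheme of $\OM_K$ over which the universal family has rank $s$ is isomorphic to
$$\coprod_{(W_0,o)}Q^\circ(W_0)/K(W_0,o),$$
where $(W_0,o)$ runs through representatives of the finitely many $K$-orbits of oriented subspaces of rank~$s$. It is thus a disjoint union of Drinfeld moduli schemes of rank~$s$, and is smooth over~$B$.
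\end{Thm}

\begin{proof}
By Theorem \ref{Main} (b), the locus of rank $s$ in $\OM$ is the union of the disjoint subschemes $Z:=Q^\circ(W_0)\times T$. They fall into finitely many $K$-orbits. Let $K_0\subset K$ be the stabilizer of~$W_0$. An orientation identifies $\Lambda^sW_0$ with $\Lambda^rW$ up to~$B^\times$. Transporting the determinant for $W_0$ in this way identifies $Z$ equivariantly with the product of $Q^\circ(W_0)$ and the profinite set of orientations, on which $K_0$ has finitely many orbits. So the displayed scheme is the disjoint union of the $Z/K_0$. It remains to show that $Z/K_0\to\OM_K$ is an immersion.

Choose a good $a$ with $K(a)\subset K$. The locus in $\OM$ where $\Delta_s$ is invertible is affine and $K$-stable, and $Z$ is closed in it. We must extend any $K_0$-invariant function $f$ on $Z$ to a $K$-invariant function on this locus. Put $V_0:=V(W_0)\cap V_a$ and $T_a:=T/\det K(a)$. The stabilizer of $V_0$ in $K$ is $K_2:=K_0K(a)$. Let $K_1\subset K_2$ be the subgroup acting trivially on $V_0$ and on~$T_a$.

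The quotient $Z_a:=Z/(K_0\cap K(a))$ is the product of $T_a$ with the moduli scheme of rank $s$ and level~$a$. The group $K_2/K_1$ acts freely on it, by the fineness of $K$ (see \cite[Prop.~1.5]{P1}) and because $T_a$ is a torsor. Hence $f$ is the trace of a function on~$Z_a$. As $a$ is good, this function is the restriction of some $h=P/\Delta_s^k$, where $P$ is a homogeneous polynomial in the $[v]$ with $v\in V_0$ and with coefficients in $\CO(T_a)$. Multiply $h$ by $\Delta_s^{-1}\prod_{0\ne v\in V_0}[v]$, which is $1$ on $Z$ and $0$ on $\gamma Z$ for all $\gamma\in K\setminus K_2$. Then $h$ is $K_1$-invariant, and $\sum_{\gamma\in K/K_1}\gamma h$ is the desired extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Finite}]
Given $S\to\OM_K$, let $S'$ be the reduced scheme underlying $S\times_{\OM_K}\OM$. It is integral over~$S$, and each geometric fiber is a single $K$-orbit. So $S'/K\to S$ is integral and bijective, with purely inseparable residue field extensions. By the proof of Theorem \ref{Strata}, the residue field extensions of $\OM\to\OM_K$ are separable. Hence so are those of $S'\to S$, and those of $S'/K\to S$ are trivial. As $S$ is seminormal, $S'/K=S$. Thus $S'\to\OM$ is a $K$-family giving the morphism. By Theorem \ref{Main}, any other $K$-family that gives this morphism is a pullback of this one. Conversely, pullback does not change the morphism.
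\end{proof}

Finally we explain why distributions of all levels are used. For a non-zero proper ideal $\Fn\subset A$ define $V_\Fn$ and $K(\Fn)$ as before. On $\OM_{K(\Fn)}$ we have the universal family, the sections $[v]$ for $v\in V_\Fn$, and the determinant with values in $T/\det K(\Fn)$. The next result shows that in general no conditions on these data can define $\OM_{K(\Fn)}$ as a fine moduli scheme.

\begin{Prop}\label{Fail}
Let $\Fp=0$ and $r\ge2$, and suppose that $A$ is not a principal ideal domain. Then for every $\Fn$ there are two different morphisms from a local scheme to $\OM_{K(\Fn)}$ under which the above data have isomorphic pullbacks.
\end{Prop}

\begin{proof}
Let $\Fa\subset A$ be a non-principal ideal, and put $l:=\#(A/\Fa)^{r-1}$. Every non-zero $b\in\Fa$ satisfies $|b|^{r-1}\ge2l$. Choose $W=W'\oplus\BA e$ such that $L=L'\oplus\Fn\Fa\hat Ae$, and form the distribution (\ref{Tate}) over an algebraic closure of~$F$. Let $R$ be the quotient of $\CV$ by the elements of order $\ge2l$. We compare the morphism $\Spec R\to\OM$ given by $\rho_0$ with the constant morphism through $\xi_0$ given by $\kappa\subset R$.

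They have the same determinant, because $\Spec R$ is connected. For $v\in V_\Fn$ all non-constant terms of the series $\rho_0(v+L)$ have order $\ge2l$, so the $[v]$ have the same pullbacks. Likewise $\exp_{\iota(L)}(X)\equiv X$ over~$R$, so both pullbacks of the universal family are~$\psi$.

On the other hand, the cell $C:=e+\Fa^{-1}L$ is $K(\Fn)$-invariant, because $\Fn e\subset\Fa^{-1}L$. Let $P\in\kappa[X]$ be the additive polynomial of degree $l$ with derivative $1$ whose roots are the $\Fa$-torsion points of~$\psi$. Then
$$\rho_0(C)=\sum_{b\in1+\Fn}P(\iota(be))^{-1}.$$
The term $b=1$ has order $l$ and all others have larger order. So the section $[C]$ over $\OM_{K(\Fn)}$ has non-zero pullback under the first morphism, and zero pullback under the second.
\end{proof}

\end{document}
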